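\documentclass{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{algo}[theo]{Algorithm}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lup}{L^{\rm up}}
\newcommand{\Lon}{L^{\rm on}}
\newcommand{\Lcl}{L^{\rm cl}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\title{Analysis of optimal run generation algorithms for a random input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replacement selection is the classical way to produce the initial runs in external sorting. With a memory of $M$ records and i.i.d.\ keys, its runs have mean length $2M$. We determine how much can be gained by an arbitrary algorithm, which may choose the direction of each run and keep $k$ runs open at the same time. For online algorithms, the best gain is exponentially small in $M$ when $k=1$, and of order $k^{2/3}(M+k)^{1/3}$ when $k\ge2$. If the input is known in advance, it is of order $\sqrt{kM}\,(\log(eM/k))^{3/4}$ for $2\le k\le M$. In particular, the factor $2$ is asymptotically optimal if and only if $k={\rm o}(M)$.
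\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_1,\ldots,X_N$ be the keys of $N$ records, read one by one by a machine which can store only $M$ of them. We want to write these records out as a small number $R_N$ of sorted sequences, called runs. This is the first stage of external sorting. The runs are merged afterwards, at a cost which grows with their number. A method is therefore judged by its mean run length
\[
L=\lim_{N\to\infty}\frac{N}{\E[R_N]}.
\]

The direct method fills the memory, sorts it, writes it out and starts again, which gives $L=M$. Replacement selection does better. It writes the smallest stored key which can extend the current run, and at once reads a new record into the free slot. We work in the usual setting for its analysis.

\begin{hyp}\label{hyp}
The keys are independent and have the same continuous distribution function $F$.
\end{hyp}

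Replacement selection then achieves $L=2M$, as has been known since the 1960s. The question studied here is whether another algorithm can do better, and by how much. There are two freedoms to exploit. A run may be ascending or descending, and its direction may be chosen from the data. Moreover, several runs may be built simultaneously. We denote by $k$ the largest number of runs open at the same time, and by $\Lon(M,k)$ the supremum of $L$ over all online algorithms.

We obtain three results. First, with a single open run, a good choice of directions helps, but only by an exponentially small amount (Theorem~\ref{th:one}):
\begin{equation}\label{eq:i1}
\boxed{2M+64^{-M}\le \Lon(M,1)\le 2M+15\,e^{-M/101}.}
\end{equation}
Second, as soon as two runs may be open, the gain is a power of $M$. For all $M\ge1$ and $k\ge2$ (Theorem~\ref{th:online}),
\begin{equation}\label{eq:i2}
\boxed{\Lon(M,k)-2M\asymp k^{2/3}(M+k)^{1/3}.}
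\end{equation}
Here and below, $\asymp$ means that the ratio of the two sides lies between two positive absolute constants. Third, let $\Lcl(M,k)$ be the optimum for clairvoyant algorithms, which know all the keys in advance but obey the same memory constraint. For $2\le k\le M$ (Theorem~\ref{th:clair}),
\begin{equation}\label{eq:i3}
\boxed{\Lcl(M,k)-2M\asymp\sqrt{kM}\,\bigl(\log(eM/k)\bigr)^{3/4}.}
\end{equation}
The upper bound in~\eqref{eq:i3} also holds for $k=1$. For large $M$, it follows that:
\begin{enumerate}[(i)]
\item no algorithm with ${\rm o}(M)$ open runs improves on the factor $2$, even with full knowledge of the input;
\item a number of open runs proportional to $M$ does improve on this factor;
\item with two open runs, the best gain is of order $M^{1/3}$ online, and $M^{1/2}(\log M)^{3/4}$ with clairvoyance.
\end{enumerate}

Some comments on the scope of these statements are in order. Only stored records count as memory. Computation is free, and the algorithm may know $F$. This makes the upper bounds stronger. The algorithms behind the lower bounds do use this knowledge; for~\eqref{eq:i2} and $k\le M$, a finite list of quantiles is enough. We do not identify sharp constants, and for $\Lcl(M,1)-2M$ we do not determine the exact order.

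We turn to earlier work. The value $2M$ goes back to Friend~\cite{friend}, Knuth~\cite{knuth63} and Gassner~\cite{gassner}. It is explained by Moore's snowplow argument, see~\cite[Section 5.4.1]{knuth}. Knuth~\cite{knuth63} showed that alternating the directions gives only $3M/2$, and directions drawn at random are treated in an exercise of~\cite[Section 5.4.1]{knuth}. Heuristics which choose the direction from the data were tested in~\cite{twoway}, and did not improve on $2M$ for random keys. A variant based on patience sorting, which maintains several runs in memory, was proposed in~\cite{patience} for nearly sorted data. Natural selection~\cite{frazer} produces longer runs, but it writes records to an external reservoir and reads them again, so it lies outside the present model. The closest work is that of Bender, McCauley, McGregor, Singh and Vu~\cite{bender}, who study optimal algorithms for $k=1$ and worst-case inputs. They prove in particular that alternation produces at most twice the optimal number of runs. Together with Knuth's value, this gives $\Lcl(M,1)\le3M$. To our knowledge, this was the best upper bound valid for all algorithms on a random input, and none had been stated for $k\ge2$.

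Our upper bounds start from the snowplow picture. Each run sweeps the range of keys once, and a record stays in memory at least until the next sweep reaches its key. If the input were a continuous fluid, convexity would give $L\le2M$ for every $k$. A bound of the same type appears for the ball recycling game in~\cite{recycling}. Any gain must thus come from the fluctuations of the input, and the work consists in measuring how far they can be exploited.
\begin{enumerate}[(i)]
\item For online algorithms, the leading fluctuation is a martingale. We control the rest by a Haar expansion and the soft thresholding inequality familiar from~\cite{donoho}.
\item For the matching lower bound, we derive an exact formula for the run length of a family of algorithms with $k$ sweeps. We combine it with the conditional independence of the stored keys which the algorithm has not yet examined.
\item For clairvoyant algorithms, the martingale property is lost. The relevant quantity becomes the discrepancy of a Poisson process below monotone curves. The upper bound uses the matching theorem of Leighton and Shor~\cite{leighton}, and the lower bound adapts the multiscale constructions of~\cite{akt,shor}.
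\end{enumerate}

Section~\ref{sec:model} describes the model. Section~\ref{sec:one} treats a single open run. Section~\ref{sec:results} states the results for several open runs, whose proofs are given in Sections~\ref{sec:online} and~\ref{sec:clair}.

\section{Run generation algorithms}\label{sec:model}

We first define the class of algorithms and recall replacement selection. We then introduce the passage times, on which both upper bounds for general $k$ rely. Replacing $X_t$ by $F(X_t)$, we assume from now on that the keys are uniform on $(0,1)$. They are almost surely distinct, and we identify a record with its key. The letters $c$ and $C$ denote positive absolute constants which may change from line to line.

\subsection{Description of the model}

At step $t\in\{1,\ldots,N\}$, the algorithm reads $X_t$ into memory. It then performs any number of the following operations:
\begin{itemize}
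\item open a run, declare it ascending or descending, and write a stored record as its first element;
\item write a stored record at the end of an open run, respecting its direction;
\item close a run.
\end{itemize}
A written record leaves the memory. At most $k$ runs are open at any moment, and at most $M-1$ records are stored at the end of each step. At the end of step $N$, all records are written and all runs are closed. The number of runs is $R_N\le N$.

The algorithm is \emph{online} if the operations of step $t$ depend only on $N$, on $X_1,\ldots,X_t$ and on an independent random seed. It is \emph{clairvoyant} if they may depend on all the keys. In each class, $r_N=\inf\E[R_N]$ is subadditive in $N$, so $N/r_N$ has a limit. We denote this limit by $\Lon(M,k)$ or $\Lcl(M,k)$, and by $\Lup(M,k)$ for online algorithms with ascending runs only. These quantities are nondecreasing in $M$ and $k$, and
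\[
\Lup\le\Lon\le\Lcl .
\]

Suppose that an online procedure reads an integrable random number $T\ge1$ of records, and writes them all in at most $r$ runs, with $r$ deterministic. We can repeat it independently and empty the memory into one last run at step $N$. By the elementary renewal theorem, the corresponding class then satisfies
\begin{equation}\label{eq:restart}
L\ge\E[T]/r .
\end{equation}

\subsection{Replacement selection}

\begin{algo}[Maximal ascending run]\label{algo:rs}
~

\noindent{\bf Initialization:} The $M$ slots of the memory are full. Write the smallest stored key.

\noindent{\bf Iterations:} Read the next record into the free slot. Write the smallest stored key which exceeds the last key written.

\noindent{\bf End of the run:} Stop when there is no such key. The memory is then full again.
\end{algo}

Maximal descending runs are defined symmetrically. Replacement selection consists in repeating Algorithm~\ref{algo:rs}.

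\subsection{Passage times}\label{sec:passage}

Let $\rho$ be an ascending run. For $x\in(0,1)$, let $p_\rho(x)$ be the first step at which $\rho$ receives a key $\ge x$, or the step at which it is closed if there is no such key. For a descending run, replace $\ge$ by $\le$. The function $p_\rho$ is monotone, and its values lie between the opening and the closing of $\rho$. If $X_t$ is written in $\rho$, this happens at step $p_\rho(X_t)\ge t$. We call $W_t=p_\rho(X_t)-t$ its waiting time. Denoting the total variation by $\TV$, the two constraints of the model give
\begin{equation}\label{eq:budget}
\sum_\rho\TV(p_\rho)\le kN,\qquad\sum_{t=1}^NW_t\le(M-1)N .
\end{equation}

\section{With one open run, the gain is exponentially small}\label{sec:one}

\begin{theo}\label{th:one}
For every $M\ge1$, we have $\Lup(M,1)=2M$ and
\[
2M+64^{-M}\le\Lon(M,1)\le2M+15\,e^{-M/101}.
\]
\end{theo}

The first equality is classical. The proof has two parts: a reduction to maximal runs, and the study of one such run as a function of the initial content of the memory.

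\subsection{Reduction to maximal runs}

That maximal runs are optimal is proved in~\cite{bender}. We repeat the argument in order to check that it preserves the online property. The input is extended to an infinite i.i.d.\ sequence.

\begin{lemme}\label{lem:maximal}
Let $A$ be an online algorithm with $k=1$ which produces $R_N$ runs. There is an online algorithm $P$ which produces maximal runs with the same directions, and whose first $R_N$ runs contain at least $N$ records. Moreover, $R_N$ is a stopping time for the filtration generated by the seed and by the keys read by $P$ at the ends of its runs.
\end{lemme}

\noindent{\bf Proof of Lemma~\ref{lem:maximal}:}
Let $A_r$ and $P_r$ be the sets of records in the first $r$ runs of each algorithm. We show by induction that $A_r\subset P_r$. When $A$ has written $w$ records it has read at most $M+w$, whereas $P$ reads exactly $M+w$ before writing again. So if $A_{r-1}\subset P_{r-1}$, then at the end of its run $r-1$ the algorithm $P$ can simulate $A$ until $A$ terminates or opens its run $r$. In the latter case $P$ adopts the same direction, say ascending.

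Let $y_1<y_2<\cdots$ be the run $r$ of $A$, and suppose that $y_i$ is its first element outside $P_r$. It is among the first $M+|A_{r-1}|+i-1$ records. Consider the moment when $P$ has written all the keys of its run $r$ which are below $y_i$, and has refilled its memory. It has then written $A_{r-1}$ and $y_1,\ldots,y_{i-1}$, so it has read $y_i$. This key is stored and can extend the run. The next key written is therefore at most $y_i$, hence equal to $y_i$, a contradiction.
\qed

\subsection{Proof of Theorem~\ref{th:one}}

Let $x_1,\ldots,x_M$ be the keys in the slots before a run, and $x'_1,\ldots,x'_M$ the keys after it. Let $n$ be the length of the run, and set
\[
D=\sum_{i=1}^M(1-2x_i),\qquad D'=\sum_{i=1}^M(1-2x'_i),\qquad\gamma=\frac{3-e}{2}.
\]
The independence of the slots in the next lemma is due to Knuth~\cite[Section 5.4.1]{knuth}.

\begin{lemme}\label{lem:onerun}
For a maximal ascending run and given $x_1,\ldots,x_M$, the variables $x'_i$ are independent, and
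\[
\E[n+D']=2M+D,\qquad\E[D']\ge\gamma(M+D),\qquad\PP(x'_i\ge3/4)\ge1/64 .
\]
\end{lemme}

\noindent{\bf Proof of Lemma~\ref{lem:onerun}:}
The law of the process is unchanged if each slot is fed by its own i.i.d.\ sequence. Slot $i$ then writes $x_i$ and the keys which follow it, as long as they increase. The first descent is $x'_i$. This proves independence.

The number $n_i$ of keys written from slot $i$ satisfies $\PP(n_i>j)=(1-x_i)^j/j!$, so $\E[n_i]=e^{1-x_i}$. The successive increments of the key in this slot, taken modulo $1$, are independent and uniform. The first $n_i$ of them add up to $1+x'_i-x_i$. Wald's identity gives
\[
\E[n_i]=2\bigl(1+\E[x'_i]-x_i\bigr).
\]
Summing over $i$ yields the first formula. We also get $\E[x'_i]=x_i-1+e^{1-x_i}/2$. This is convex in $x_i$, hence at most $\frac12-\gamma(1-x_i)$, which gives the second formula. Finally, $x'_i\ge3/4$ whenever the first new key is in $[7/8,1)$ and the second is in $[3/4,7/8)$.
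\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{th:one}:}
For ascending runs, the first formula of Lemma~\ref{lem:onerun} and $|D|\le M$ show that the first $r$ runs contain $2M\,\E[r]+{\rm O}(M)$ records on average, for any bounded stopping time $r$. With Lemma~\ref{lem:maximal} and~\eqref{eq:restart}, this gives $\Lup(M,1)=2M$.

Now let $\epsilon=\pm1$ be the direction of a run, and write $a_-=\max(-a,0)$. The reflection $x\mapsto1-x$ exchanges the directions and changes the sign of $D$. Thus $\E[n+\epsilon D']=2M+\epsilon D$, that is,
\begin{equation}\label{eq:drift}
\E\bigl[n+|D'|\bigr]-|D|=2M+2\,\E\bigl[(\epsilon D')_-\bigr]-2(\epsilon D)_- .
\end{equation}
To bound the right-hand side from above, we may take $\epsilon=1$. We have $(D')_--D_-\le(D'+D_-)_-$, and $\E[D'+D_-]\ge\gamma M$ by Lemma~\ref{lem:onerun}. Hoeffding's inequality gives, for $u\ge0$,
\[
\PP(D'+D_-<-u)\le e^{-(\gamma M+u)^2/(2M)}\le e^{-\gamma^2M/2-\gamma u}.
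\]
Hence~\eqref{eq:drift} is at most $2M+\eta$, with $\eta=(2/\gamma)e^{-\gamma^2M/2}\le15e^{-M/101}$. Summing over the first $R_N$ runs of the algorithm $P$ of Lemma~\ref{lem:maximal}, we obtain $N\le(2M+\eta)\E[R_N]+M$. This is the upper bound.

For the lower bound, choose each direction so that $\epsilon D\ge0$. With probability at least $64^{-M}$ we have $\epsilon D'\le-M/2$, so~\eqref{eq:drift} is at least $2M+64^{-M}$. We produce $r$ such runs, empty the memory into one more, apply~\eqref{eq:restart}, and let $r\to\infty$.
\qed

\section{Several open runs: results}\label{sec:results}

\subsection{Online algorithms}

Set $\Delta=k^{2/3}(M+k)^{1/3}$, and note that $k\le\Delta\le M+k$.

\begin{propo}\label{prop:upper}
For all $M,k\ge1$, we have $\Lon(M,k)\le2M+C\Delta$.
\end{propo}

\begin{propo}\label{prop:lower}
For $2\le k\le M$, we have $\Lup(M,k)\ge2M+2^{-14}k^{2/3}M^{1/3}$. Moreover, $\Lup(M,k)\ge k+1$ for all $M,k\ge1$.
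\end{propo}

\begin{theo}\label{th:online}
For all $M\ge1$ and $k\ge2$,
\[
2M+c\Delta\le\Lup(M,k)\le\Lon(M,k)\le2M+C\Delta .
\]
\end{theo}

The theorem follows from the two propositions. If $k\le M$ this is immediate. If $M=1$ or $k\ge4M$, we use $k+1\ge2M+k/2$. In the remaining case $2\le M<k<4M$, we use only $M$ open runs.

\begin{rem}
One could let an algorithm postpone the choice of a direction until the second record of the run. Such an algorithm can be simulated in our model with $k$ extra slots, by holding back the first record of each open run. Since $k\le\Delta$, Theorem~\ref{th:online} is unaffected.
\end{rem}

\subsection{Clairvoyant algorithms}

\begin{propo}\label{prop:clair}
There is an absolute constant $K$ such that, for $M\ge Kk$:
\begin{enumerate}[(i)]
\item $\Lcl(M,k)\le2M+C\sqrt{kM}\,(\log(M/k))^{3/4}$;
\item if $k$ is even, $\Lcl(M,k)\ge2M+c\sqrt{kM}\,(\log(M/k))^{3/4}$.
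\end{enumerate}
\end{propo}

\begin{theo}\label{th:clair}
For $2\le k\le M$,
\[
\Lcl(M,k)-2M\asymp\sqrt{kM}\,\bigl(\log(eM/k)\bigr)^{3/4}.
\]
The upper bound also holds for $k=1$.
\end{theo}

For $M\ge Kk$ this is Proposition~\ref{prop:clair}, where we leave one run unused if $k$ is odd. For $k\le M<Kk$, the upper bound follows by increasing $M$ to $\lceil Kk\rceil$, and the lower bound follows from Theorem~\ref{th:online}. The two theorems give at once:

\begin{cor}
Let $M\to\infty$, and let $k$ depend on $M$. In each of the three classes of algorithms, the optimal mean run length is $(2+{\rm o}(1))M$ if and only if $k={\rm o}(M)$.
\end{cor}

In practice each open run needs an output block, say of $\beta\ge1$ slots. If these slots are taken out of the memory, Proposition~\ref{prop:upper} and Young's inequality bound the mean run length of any online algorithm by
\[
2(M-k\beta)+Ck^{2/3}M^{1/3}\le2M\bigl(1+C'\beta^{-2}\bigr),
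\]
with $C'$ absolute, whatever the value of $k$.

\section{Proof of the online estimates}\label{sec:online}

We prove Propositions~\ref{prop:upper} and~\ref{prop:lower} in four stages.
\begin{itemize}
\item In Section~\ref{sec:decomp}, we split the total waiting time into a convex term and a fluctuation, and deduce Proposition~\ref{prop:upper} from a bound on the latter.
\item In Section~\ref{sec:noise}, we prove this bound.
\item In Section~\ref{sec:identity}, we introduce an algorithm with $k$ sweeps and compute its run length.
\item In Section~\ref{sec:gain}, we estimate the resulting expression from below.
\end{itemize}

\subsection{Decomposition of the waiting times}\label{sec:decomp}

Fix an online algorithm and an integer $\ell\ge k$, and write $R=R_N$. Let $\mathcal F_t$ be generated by the seed and $X_1,\ldots,X_t$. For $x\in(0,1)$, let $\tau_1(x)\le\cdots\le\tau_R(x)$ be the passage times $p_\rho(x)$ in increasing order. Set $\tau_0=0$, and $\tau_r=N$ for $r>R$. For $t<N$, the event $\{\tau_r(x)\le t\}$ belongs to $\mathcal F_t$. Sorting is a contraction for the $\ell^1$ distance, so~\eqref{eq:budget} gives $\sum_r\TV(\tau_r)\le kN$.

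We cut each gap $(\tau_{r-1}(x),\tau_r(x)]$ into pieces of length at most $3\ell$. For $\alpha=(r,i)$ with $1\le r\le N+1$ and $0\le i\le N$, define the functions of $x$
\[
s_\alpha=\tau_{r-1}+3\ell i,\qquad
g_\alpha=\min\bigl\{3\ell,(\tau_r-s_\alpha)_+\bigr\},\qquad
v_\alpha=g_\alpha-\ell\,\one_{i=0}.
\]
For $1\le t\le N$, let $I_\alpha(t,x)$ be the indicator of $s_\alpha(x)<t\le s_\alpha(x)+g_\alpha(x)$. It is $\mathcal F_{t-1}$-measurable, and $\sum_\alpha I_\alpha(t,x)=1$. In particular $\sum_\alpha g_\alpha=N$.

For fixed $r$, the $g_{r,i}$ are nondecreasing functions of $\tau_r-\tau_{r-1}$, and they add up to $\tau_r-\tau_{r-1}$. Therefore
\begin{equation}\label{eq:TV}
\sum_\alpha\TV(v_\alpha)=\sum_r\TV(\tau_r-\tau_{r-1})\le2kN .
\end{equation}
For a bounded function $f$, possibly random, set
\[
Z_\alpha(f)=\sum_{t=1}^NI_\alpha(t,X_t)f(X_t)-\int_0^1g_\alpha f .
\]
The following estimate is proved in Section~\ref{sec:noise}.

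\begin{lemme}\label{lem:noise}
We have $\displaystyle\E\sum_\alpha\Bigl(|Z_\alpha(v_\alpha)|-\tfrac19\|v_\alpha\|_2^2\Bigr)_+\le Ck^{2/3}\ell^{1/3}N$.
\end{lemme}

\noindent{\bf Proof of Proposition~\ref{prop:upper}:}
Suppose that $I_\alpha(t,X_t)=1$. The record $X_t$ is written at a passage time which is at least $t$, hence at least $\tau_r(X_t)$. Thus
\[
W_t\ge(s_\alpha+g_\alpha-t)(X_t)=(s_\alpha+\ell\,\one_{i=0}-t)(X_t)+v_\alpha(X_t).
\]
The function $I_\alpha(t,\cdot)\,(s_\alpha+\ell\,\one_{i=0}-t)$ is $\mathcal F_{t-1}$-measurable, and $X_t$ is independent of $\mathcal F_{t-1}$. In expectation, its value at $X_t$ may therefore be replaced by its integral. Since $\sum_tI_\alpha(t,\cdot)(s_\alpha+g_\alpha-t)=g_\alpha(g_\alpha-1)/2$, we deduce from~\eqref{eq:budget} that
\begin{equation}\label{eq:wait}
MN\ge\E\sum_{\alpha:\,r\le R+1}\Bigl(\frac12\int_0^1g_\alpha^2+Z_\alpha(v_\alpha)\Bigr).
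\end{equation}
The terms with $r>R+1$ have been omitted because they vanish.

Next, for every $x$ and $r$, with $G=\tau_r(x)-\tau_{r-1}(x)$,
\begin{equation}\label{eq:convex}
\frac12\sum_ig_{r,i}(x)^2-\ell G+\frac{\ell^2}{2}\ge\frac19\sum_iv_{r,i}(x)^2 .
\end{equation}
Indeed, if $G\le3\ell$ the left-hand side equals $\frac12v_{r,0}(x)^2$. Otherwise write $G=3\ell m+y$ with $m\ge1$ and $0\le y<3\ell$. The left-hand side is then $\frac32m\ell^2+\frac12(y-\ell)^2$, while $\sum_iv_{r,i}(x)^2\le(9m+4)\ell^2\le13m\ell^2$.

Combining~\eqref{eq:wait}, \eqref{eq:convex} and Lemma~\ref{lem:noise}, we obtain
\[
\frac{\ell^2}{2}\bigl(\E[R]+1\bigr)\ge\bigl(\ell-M-Ck^{2/3}\ell^{1/3}\bigr)N .
\]
Take $\ell=\lceil2M+C_1\Delta\rceil$ with $C_1\ge1$. Then $k\le\ell\le(3+C_1)(M+k)$, so $Ck^{2/3}\ell^{1/3}\le C(3+C_1)^{1/3}\Delta$. This is at most $C_1\Delta/2$ if $C_1$ is a large enough absolute constant. The right-hand side above is then at least $\ell N/2$, so $\E[R]+1\ge N/\ell$ and $\Lon(M,k)\le\ell$.
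\qed

\subsection{Control of the fluctuations}\label{sec:noise}

We begin with deterministic test functions.

\begin{lemme}\label{lem:tail}
Let $\varphi$ be deterministic, with $\|\varphi\|_2=1$ and $\|\varphi\|_\infty\le\sqrt\ell$. For every $\lambda\ge0$,
\[
\sum_\alpha\E\Bigl[\bigl(|Z_\alpha(\varphi)|-\lambda\sqrt\ell\bigr)_+^2\Bigr]\le Ce^{-\lambda}N .
\]
\end{lemme}

\noindent{\bf Proof of Lemma~\ref{lem:tail}:}
The variable $\xi=Z_\alpha(\varphi)/\sqrt\ell$ is a sum of martingale differences bounded by $2$. Their conditional variances are bounded by $\ell^{-1}\int I_\alpha(t,\cdot)\varphi^2$, and these bounds add up to $V_\alpha=\ell^{-1}\int g_\alpha\varphi^2\le3$. Since $e^y\le1+y+2y^2$ for $|y|\le2$, we have $\E[e^{\pm\xi-2V_\alpha}]\le1$. Hence
\[
e^{-6}\,\E[\cosh\xi-1]\le\E\bigl[(\cosh\xi-1)e^{-2V_\alpha}\bigr]\le\E\bigl[1-e^{-2V_\alpha}\bigr]\le2\,\E[V_\alpha].
\]
The identity $\cosh y-1=e^y(1-e^{-y})^2/2$ shows that $(|\xi|-\lambda)_+^2\le2e^{-\lambda}(\cosh\xi-1)$. It remains to use $\sum_\alpha V_\alpha=N/\ell$.
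\qed

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:noise}:}
Choose integers $0\le j_0\le j_1$ such that
\[
2^{j_0}\le k^{2/3}\ell^{1/3}<2^{j_0+1},\qquad2^{j_1}\le\ell<2^{j_1+1}.
\]
Let $\mathcal P$ be the orthogonal projection onto the functions which are constant on the dyadic intervals of length $2^{-j_1}$. Its range has an orthonormal basis made of:
\begin{itemize}
\item the normalized indicators of the dyadic intervals of length $2^{-j_0}$, for which we set $\lambda_\varphi=0$;
\item the Haar functions of the dyadic intervals of length $2^{-j}$, for $j_0\le j<j_1$, for which we set $\lambda_\varphi=j-j_0$.
\end{itemize}
Lemma~\ref{lem:tail} applies to all of them, and $\sum_\varphi e^{-\lambda_\varphi}\le C2^{j_0}$ because $2<e$.

Fix $\alpha$ and drop it from the notation. By Bessel's inequality and $ab-a^2/9\le9b^2/4$,
\[
|Z(\mathcal Pv)|-\tfrac19\|v\|_2^2\le\sqrt\ell\sum_\varphi\lambda_\varphi|\langle v,\varphi\rangle|+\frac94\sum_\varphi\bigl(|Z(\varphi)|-\lambda_\varphi\sqrt\ell\bigr)_+^2 .
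\]
If $\varphi$ is the Haar function of an interval $J$, then $|\langle v,\varphi\rangle|\le|J|^{1/2}\osc_J(v)$, where $\osc_J$ is the oscillation on $J$. At each level the oscillations add up to at most $\TV(v)$. So the first term on the right is at most $C\sqrt\ell\,2^{-j_0/2}\,\TV(v)$.

We now treat $v-\mathcal Pv$. For a dyadic interval $J$ of length $2^{-j_1}<2/\ell$, set $\xi_J=Z(|J|^{-1/2}\one_J)/\sqrt\ell$. Since $\int_Jg\le6$,
\[
|Z(v-\mathcal Pv)|\le\sum_J\osc_J(v)\Bigl(Z(\one_J)+2\int_Jg\Bigr)\le\sum_J\osc_J(v)\bigl(\sqrt2\,|\xi_J|+12\bigr).
\]
Let $\lambda=j_1-j_0$. We use $|\xi_J|\le\lambda+1+(|\xi_J|-\lambda)_+^2$ and $\osc_J(v)\le3\ell$ to obtain
\[
|Z(v-\mathcal Pv)|\le C(1+\lambda)\TV(v)+C\ell\sum_J(|\xi_J|-\lambda)_+^2 .
\]
Here $1+\lambda\le C\sqrt\ell\,2^{-j_0/2}$, and the number of intervals $J$ is $2^{j_1}\le2^{j_0}e^{\lambda}$.

All these upper bounds are nonnegative. We sum them over $\alpha$ and take expectations. By~\eqref{eq:TV} and Lemma~\ref{lem:tail}, the result is at most
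\[
CN\bigl(k\sqrt\ell\,2^{-j_0/2}+2^{j_0}\bigr)\le Ck^{2/3}\ell^{1/3}N .
\]
\qed

\subsection{An algorithm with $k$ sweeps and its run length}\label{sec:identity}

Fix an integer $q\ge5$. Divide $[0,1)$ into $kq$ equal \emph{cells}, numbered from $0$ to $kq-1$. The \emph{class} of a cell, and of the keys it contains, is its number modulo $q$.

\begin{algo}[Fullest cell first]\label{algo:sweep}
~

\noindent{\bf Initialization:} Read $M$ records. There are $k$ heads, numbered $j=0,\ldots,k-1$, each of which builds its own ascending run.

\noindent{\bf Phases ($b=0,1,\ldots$):} Assign to head $j$ the cell $b+jq$ modulo $kq$. A head which is assigned cell $0$ closes its run and starts a new one.

Order these $k$ cells by decreasing number of stored records, breaking ties by the number of the head. Serve them one after the other, in this order.

To serve a cell, repeat the following as long as possible. Among the stored keys of the cell which exceed the last key written during this service, write the smallest; then read one record.
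\end{algo}

The first $B$ phases use at most $k+B/q$ runs. Let $A_{b,i}$ be the number of records stored at the start of phase $b$ in the $i$-th cell served, and let $N_{b,i}$ be the number of records written from this cell during the phase. Set $N_b=\sum_iN_{b,i}$ and $T_B=\sum_{b<B}N_b$.

A record read during phase $b$ is of class $b$ with probability $1/q$. In that case we call it \emph{caught} if it is written in the same phase, and \emph{missed} otherwise. Now $N_b$ is at most $M$ plus the number of caught records. Wald's identity, applied to $\min(N_b,n)$ with $n\to\infty$, gives
\begin{equation}\label{eq:Nb}
\E[N_b]\le\frac{qM}{q-1}.
\end{equation}

\begin{lemme}\label{lem:identity}
With an error term which is uniform in $B$,
\[
q\,\E[T_B]=2MB+\frac1k\sum_{b<B}\E\sum_{i=1}^k(k+1-2i)N_{b,i}+{\rm O}(qM).
\]
\end{lemme}

\noindent{\bf Proof of Lemma~\ref{lem:identity}:}
Call \emph{delay} of a record the number of phases at whose end it is stored. It is at most $q$. Exactly $M$ records are stored at the end of each phase. Hence the delays of the $T_B$ records read during the first $B$ phases add up to $MB+{\rm O}(qM)$.

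Consider a record read in phase $b$. Its delay is $a+q\,\one_{\rm missed}$, where $a\in\{0,\ldots,q-1\}$ is its class minus $b$, modulo $q$. Suppose that the key written just before lies in the $i$-th cell served, at relative position $u\in[0,1)$ in this cell. Given the past, $a$ is uniform, and the record is missed with probability $(i-1+u)/(kq)$. Therefore
\[
MB=\E\sum_{\rm writes}\Bigl(\frac{q-1}{2}+\frac{i-1+u}{k}\Bigr)+{\rm O}(qM),
\]
where the sum is over the $T_B$ keys written.

The keys written and the keys read during these phases are the same, up to the initial and final contents of the memory. The relative position of each key read is uniform. By Wald's identity, $\E\sum_{\rm writes}u=\E[T_B]/2+{\rm O}(M)$. We may thus replace $u$ by $1/2$ above, and the formula follows.
\qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:gain}

Let $\psi(s)=s/\sqrt{1+3s}$, which is increasing. By H\"older's inequality, any random variable $Y$ with $\E[Y^2]=s$ and $\E[Y^4]\le s+3s^2$ satisfies
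\begin{equation}\label{eq:holder}
\E|Y|\ge\frac{\E[Y^2]^{3/2}}{\E[Y^4]^{1/2}}\ge\psi(s).
\end{equation}

\begin{lemme}\label{lem:spread}
Let $b\ge q$, and fix two distinct cells of class $b$. The numbers $A$ and $A'$ of records stored in these cells at the start of phase $b$ satisfy $\E|A-A'|\ge\frac12\psi\bigl(\frac{M}{kq}\bigr)$.
\end{lemme}

\noindent{\bf Proof of Lemma~\ref{lem:spread}:}
Let $\mathcal G$ be the history at the end of phase $b-q$. The records of class $b$ stored at that time are those missed in phase $b-q$. By~\eqref{eq:Nb}, their expected number is at most $M/(q-1)$. So the event $E\in\mathcal G$ that there are at most $M/2$ of them has probability at least $1/2$. All the other stored records are written during phases $b-q+1,\ldots,b-1$. On $E$, the number $H'$ of records read during these phases is thus at least $H=\lceil M/2\rceil$.

For the successive records read after phase $b-q$, let $\eta_1,\eta_2,\ldots$ equal $1$ in the first cell, $-1$ in the second, and $0$ elsewhere. These variables are i.i.d.\ and independent of $\mathcal G$. We have
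\[
A-A'=a+\eta_1+\cdots+\eta_{H'},
\]
where $a$ is $\mathcal G$-measurable.

Enlarge $\mathcal G$ by revealing, for each of these records, its key if its class is not $b$, and only its class otherwise. This determines $H'$, because phases $b-q+1,\ldots,b-1$ never examine the cells of class $b$. Given this information, the hidden keys are independent and uniform on the cells of class $b$. So the $\eta_t$ are conditionally independent and symmetric.

Set $Y=\eta_1+\cdots+\eta_H$. On $E$, Jensen's inequality allows us to drop $\eta_{H+1},\ldots,\eta_{H'}$, and symmetry then allows us to drop $a$. Hence $\E|A-A'|\ge\E[\one_E|Y|]\ge\frac12\E|Y|$. We conclude by~\eqref{eq:holder}, with $s=2H/(kq)\ge M/(kq)$.
\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:lower}:}
Let $2\le k\le M$. Since the cells are served in decreasing order,
\[
\sum_i(k+1-2i)A_{b,i}=\sum_{i<i'}|A_{b,i}-A_{b,i'}| .
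\]
The right-hand side does not depend on the order of the cells. By Lemma~\ref{lem:spread}, for $b\ge q$ its expectation is at least $kG$, where $G=\frac k8\psi\bigl(\frac M{kq}\bigr)$.

The difference $N_{b,i}-A_{b,i}$ counts caught records. Their expected total number is at most $\E[T_B]/q$, and each has weight $k+1-2i\ge-k$. Lemma~\ref{lem:identity} therefore gives
\[
(q+q^{-1})\,\E[T_B]\ge2MB+(B-q)G-{\rm O}(qM).
\]
We stop after $B$ phases, empty the memory into one more run, and apply~\eqref{eq:restart}. Letting $B\to\infty$,
\[
\Lup(M,k)\ge\frac{2M+G}{1+q^{-2}}=2M+\frac{G-2Mq^{-2}}{1+q^{-2}} .
\]
Let $y=(M/k)^{1/3}\ge1$ and $q=\lceil128y\rceil\le256y$. Then $\psi(M/(kq))\ge\psi(y^2/256)\ge y/512$. Hence $G\ge2^{-12}ky$, while $2Mq^{-2}\le2^{-13}ky$. This proves the first claim.

For the second claim we use patience sorting on a circle, that is, Hammersley's process~\cite{aldous}. Place $k$ heads independently and uniformly on $\R/\mathbb Z$. Write each key immediately, using the head which precedes it on the circle, and move this head forward to the key. A head starts a new run when it crosses $0$.

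Suppose that the set of heads is an i.i.d.\ uniform sample. Together with the new key, it forms such a sample of size $k+1$. Given this set, the new key is a uniformly chosen element, and so is its predecessor. Removing the predecessor thus leaves an i.i.d.\ uniform sample of size $k$, and the distance moved has mean $1/(k+1)$. The number of crossings of $0$ is at most $k$ plus the total distance moved. Hence $\E[R_N]\le N/(k+1)+2k$.
\qed

\section{Proof of the clairvoyant estimates}\label{sec:clair}

It is convenient here to work in continuous time. We execute step $t$ at the $t$-th jump $T_t$ of an independent Poisson process of rate $1$. We add dummy points so that the points $(T_t,X_t)$ become part of a Poisson process $\Pi$ of unit intensity on $\R\times(0,1)$. With passage times and waiting times measured on this scale, \eqref{eq:budget} holds with $T_N$ in place of $N$ on the right-hand sides. Throughout this section, $M/k$ is larger than a suitable absolute constant.

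\subsection{The upper bound}

We use the minimax grid matching theorem in the following form.

\begin{theo}[Leighton and Shor~\cite{leighton}]\label{th:LS}
Let $h$ be a large enough integer, and take $h^2$ independent uniform points in the unit square. With probability at least $1-h^{-2}$, they can be matched one to one with the squares of the regular $h\times h$ grid, so that each point is within distance $Ch^{-1}(\log h)^{3/4}$ of every point of its square.
\end{theo}

\noindent{\bf Proof of Proposition~\ref{prop:clair}~(i):}
Fix a clairvoyant algorithm. Let $\ell=2M$, $\mu=\ell/k$ and $\delta=C_1\mu^{-1/2}(\log\mu)^{3/4}$, where $C_1$ is a large absolute constant. Define
\[
w_\rho(s,x)=\bigl(\ell-p_\rho(x)+s\bigr)\,\one_{\{0\le p_\rho(x)-s\le\ell\}},\qquad w=\max_\rho w_\rho\in[0,\ell].
\]
We have $W_t\ge\ell-w(T_t,X_t)$, so
\begin{equation}\label{eq:wlow}
\E\sum_{t=1}^Nw(T_t,X_t)\ge(\ell-M)N=MN .
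\end{equation}
Let $w^*(s,x)$ be the supremum of $w(s',x')$ over $|s'-s|\le\delta\ell$ and $|x'-x|\le\delta/k$. Define $w^*_\rho$ in the same way.

We first bound the integral of $w^*$. Let $\omega_\rho(x)$ be the oscillation of $p_\rho$ on $[x-\delta/k,x+\delta/k]\cap(0,1)$. The function $w^*_\rho(\cdot,x)$ is dominated by a linear ramp of length and height $\ell$, followed by a plateau of height $\ell$ and length $2\delta\ell+\omega_\rho(x)$. By monotonicity, $\int_0^1\omega_\rho\le(2\delta/k)\TV(p_\rho)$. Summing over $\rho$ and using~\eqref{eq:budget},
\begin{equation}\label{eq:wint}
\E\iint w^*\le\ell^2\bigl(\tfrac12+2\delta\bigr)\E[R_N]+2\delta\ell N .
\end{equation}

We now compare the sum in~\eqref{eq:wlow} with this integral. Tile $\R_+\times(0,1)$ by boxes of duration $\ell$ and width $1/k$. The points of $\Pi$ in a box are the first $\nu$ terms of an i.i.d.\ uniform sequence, where $\nu$ is Poisson with mean $\mu$. Apply Theorem~\ref{th:LS} in the rescaled box to the first $h^2$ terms, with $h=\lfloor\sqrt\mu\rfloor$.

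Each grid square has area $\mu/h^2\ge1$ in the original scale. So the value of $w$ at a matched point is at most the integral of $w^*$ over its square. The sum of $w$ over the points of $\Pi$ in the box is therefore at most
\[
\iint_{\rm box}w^*+\ell\Bigl((\nu-h^2)_++h^2\,\one_{\text{the matching fails}}\Bigr).
\]
The last term does not depend on the algorithm, and its mean is at most $4\ell\sqrt\mu$. The boxes needed are those of the first $\lceil T_N/\ell\rceil$ time slices. By Wald's identity, these terms contribute in expectation at most
\[
4\ell\sqrt\mu\;k\,(N/\ell+1)\le4\delta\ell(N+\ell).
\]
With~\eqref{eq:wlow} and~\eqref{eq:wint}, we obtain
\[
M(1-12\delta)N\le2M^2(1+4\delta)\,\E[R_N]+4\delta\ell^2 .
\]
Thus $\Lcl(M,k)\le2M(1+4\delta)/(1-12\delta)\le2M+CM\delta$, as required.
\qed

\subsection{A monotone curve which leaves few points below it}

The next lemma is a version of the lower bound of Shor~\cite{shor} for up-right matching. We prove it because we need the constraint on the slopes.

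\begin{lemme}\label{lem:curve}
Let $\Pi_0$ be a Poisson process of intensity $\mu$ on the unit square, with $\mu$ large enough. There is a continuous piecewise affine function $f$, depending on $\Pi_0$, with $f(0)=0$, $f(1)=1$ and slopes in $[0,2]$, such that
\[
\E\Bigl[\mu\int_0^1f-\Pi_0\bigl(\{(u,y):y<f(u)\}\bigr)\Bigr]\ge c_0\sqrt\mu\,(\log\mu)^{3/4},
\]
where $c_0>0$ is an absolute constant.
\end{lemme}

\noindent{\bf Proof of Lemma~\ref{lem:curve}:}
Let $r=\lfloor(\log\mu)/12\rfloor$, $\sigma=1/(4\sqrt r)$ and $f_0(u)=u$. For $0\le i<r$, the function $f_i$ is affine on each $16$-adic interval $J$ of length $\lambda=16^{-i}$. Call $J$ \emph{active} if the slope of $f_i$ on $J$ belongs to $[\sigma,2-\sigma]$. The \emph{core} of an active interval is the set
\[
\bigl\{(u,y):\ u\text{ is in the middle half of }J,\quad\sigma\lambda/16\le y-f_i(u)\le3\sigma\lambda/16\bigr\}.
\]
Its $\mu$-weighted area is $m_i=\mu\sigma\lambda^2/16$, which is at least $1$ for $\mu$ large. If the core contains fewer than $m_i$ points, set $f_{i+1}(u)=f_i(u)+\sigma\,{\rm dist}(u,\partial J)$ on $J$. In all other cases set $f_{i+1}=f_i$ on $J$. Finally let $f=f_r$. All slopes stay in $[0,2]$, and the cores lie in the unit square.

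The cores of later levels and the graph of $f$ lie between $f_{i+1}$ and $f_{i+1}+\sigma\lambda/30$, because $\sum_{i'>i}\sigma16^{-i'}/2\le\sigma\lambda/30$. It follows that all cores are disjoint. It also follows that a core lies entirely below the graph of $f$ if the function was raised on $J$, and entirely above it otherwise.

Given the earlier counts, the count in a new core is thus a Poisson variable $\nu$ with mean $m_i$. Given all the counts, the process outside the cores is still Poisson, and contributes zero to the expectation in the lemma. Each active interval contributes, by~\eqref{eq:holder},
\[
\E[(m_i-\nu)_+]=\tfrac12\E|\nu-m_i|\ge\sqrt{m_i}/4 .
\]

Let $U$ be an independent uniform variable. The sequence $f_i'(U)$ is a martingale starting from $1$, with increments bounded by $\sigma$. So $\E[(f_i'(U)-1)^2]\le1/16$. By Chebyshev's inequality, the expected number of active intervals at level $i$ is at least $1/(2\lambda)$. The total is at least $r\sqrt{\mu\sigma}/32=\sqrt\mu\,r^{3/4}/64$.
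\qed

\subsection{The lower bound}

\noindent{\bf Proof of Proposition~\ref{prop:clair}~(ii):}
Let $\kappa\in(0,1)$ be a small absolute constant, to be chosen below. Set
\[
\ell=2M+\kappa\sqrt{kM}\,(\log(M/k))^{3/4},\qquad q=\lfloor(\ell/k)^{2/5}\rfloor,\qquad\theta=\frac\ell q,\qquad\mu=\frac{\ell}{kq^2}.
\]
Then $\ell\le3M$ and $\mu\asymp\sqrt q\asymp(M/k)^{1/5}$. Moreover $qk\sqrt\mu=\sqrt{k\ell}$.

\smallskip
\emph{The schedule.} We use the cells of Section~\ref{sec:identity}, with the same assignment of cells to heads. Phase $b\in\mathbb Z$ is now the time interval $[b\theta,(b+1)\theta)$. Call \emph{box} $(b,j)$ the product of this interval with the cell assigned to head $j$. Rescaled to the unit square, it carries a Poisson process of intensity $\mu$.

For even $j$, let $f_{b,j}$ be the function which Lemma~\ref{lem:curve} associates with this box. For odd $j$, let $f_{b,j}(u)=2u-f_{b,j-1}(u)$, which is also nondecreasing from $0$ to $1$. At time $(b+u)\theta$, head $j$ is at relative position $f_{b,j}(u)$ in its cell, and it writes every stored record that it meets. The mean relative position of the heads is exactly $u$. A new run starts once every $q$ phases.

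A point of box $(b,j)$ is missed if it lies below $f_{b,j}$. For odd $j$, this function is independent of the box. The expected number of points missed by a pair of heads in one phase is therefore at most $\mu-c_0\sqrt\mu(\log\mu)^{3/4}$.

\smallskip
\emph{The memory used.} Let $Q(u)$ be the number of points of $\Pi$ which have arrived by time $(b+u)\theta$ and have not yet been met by a head. For $0\le u\le1$,
\[
Q(u)\le Q_0+Q^+(u)-Q^-(u)+Y+Y',
\]
with the following notation.
\begin{itemize}
\item $Q_0$ counts the points outside the boxes which are waiting at the start of phase $b$. Those which arrived in phase $b-a$ occupy $q-a$ classes, for $1\le a\le q-1$. So $Q_0$ is Poisson with mean $\theta(q-1)/2$.
\item $Q^+(u)$ counts the points which have arrived outside the boxes during phase $b$, and $Q^-(u)$ counts the points of $Q_0$ already met. Given the contents of the boxes, each of $Q^+$ and $Q^-$ is a Poisson process in $u$ of rate $\theta(q-1)/q$. For $Q^-$, this is because the mean relative position of the heads is $u$.
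\item $Y$ counts the points missed in phases $b-q+1,\ldots,b-1$. It is a sum of $(q-1)k/2$ i.i.d.\ variables, each of them bounded by a Poisson variable of mean $2\mu$.
\item $Y'$ counts all the points in the boxes of phases $b-q$ and $b$. It is Poisson with mean $2k\mu$.
\end{itemize}
Set $z=(c_0/30)\sqrt{k\ell}\,(\log\mu)^{3/4}\le\ell$. Since $k\mu=\theta/q$ and $(q-1)/2\ge q/5$, we have
\[
\E[Q_0+Y]\le\frac\ell2-6z .
\]

By Bernstein's inequality, in its maximal form for $Q^\pm$, each of $Q_0$, $Q^+$ and $Q^-$ stays within $z$ of its mean except with probability
\[
2\exp(-cz^2/\ell)\le2\exp\bigl(-ck(\log\mu)^{3/2}\bigr).
\]
The summands of $Y$ have sub-exponential norm ${\rm O}(\mu)$, so Bernstein's inequality also gives
\[
\PP(Y>\E[Y]+z)\le\exp\Bigl(-c\min\Bigl\{\frac{z^2}{qk\mu^2},\frac z\mu\Bigr\}\Bigr)\le\exp(-ck\sqrt q).
\]
Finally $z\ge4k\mu$, so $\PP(Y'>z)\le e^{-cz}\le e^{-ckq}$.

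Outside these events, $Q(u)\le\ell/2-z$ throughout the phase. If $\kappa$ is small enough, $\ell/2-z\le M-1$. Call a phase \emph{bad} if $Q$ exceeds $M-1$ during it. For $q$ large, we have shown that a phase is bad with probability $\pi\le q^{-8k}\le k^{-2}q^{-8}$.

\smallskip
\emph{The algorithm.} In a phase which is not bad, follow the schedule, ignoring dummy points and records already written. In a bad phase, close all the runs. Write the memory out as one sorted run whenever it is full, and once more at the end of the phase. Then resume the schedule with new runs.

Outside the bad phases, the stored records are among the points counted by $Q$. So both constraints of the model are satisfied, once the operations performed in $[T_t,T_{t+1})$ are assigned to step $t$. At step $N$ we empty the memory into one last run.

A bad phase with $\nu$ arrivals costs at most $k+2+\nu/M$ additional runs. By the Cauchy--Schwarz inequality, the expected additional cost of a phase is at most
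\[
(k+2)\pi+\sqrt\pi\,\frac{\theta+1}{M}\le q^{-3}.
\]
The expected number of runs per unit of time is thus at most $(q^{-1}+q^{-3})/\theta=(1+q^{-2})/\ell$. Since $T_N/N\to1$ in probability and $R_N\le N$, we conclude that
\[
\Lcl(M,k)\ge\frac{\ell}{1+q^{-2}}\ge\ell-k\mu .
\]
As $k\mu\le Ck(M/k)^{1/5}$ is at most $(\ell-2M)/2$ for $M/k$ large, the proof is complete.
\qed

\end{document}
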